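# Scaling laws in strongly monotone games: an exact characterization and optimal model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handina and Mazumdar showed that a larger model class can give a learner a worse equilibrium. They asked how equilibrium performance depends on expressivity, and whether one can have no regret across model classes. We answer both questions for strongly monotone games and nested convex classes. Both answers are governed by

$$p=\frac{\pi}{\arcsin(1/\kappa)},$$

where $\kappa$ is the condition number of the learner's gradient field. A function is the equilibrium loss curve of a $\kappa$-conditioned game if and only if it has finite $p$-variation. The minimax regret against the best of $N$ nested classes is $\min\{\sqrt{NT},\,T^{(p+1)/(p+2)}\}$, up to a factor $\log T$. In particular, it is sublinear uniformly in the number of classes and the dimension. The main tool is a sharp Pythagorean inequality for nested variational inequalities that have no potential function.

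## 1. Setting and results

### 1.1 Setting

A learner chooses $\theta\in\Omega$ and an environment chooses $e\in E$. Both sets are bounded, closed, convex subsets of real Hilbert spaces. The losses are $f(\theta,e)$ and $g(\theta,e)$ respectively. As in [1], we assume that $f$ is Lipschitz and that $F=(\nabla_\theta f,\nabla_e g)$ is $\mu_0$-strongly monotone and $L_0$-Lipschitz.

A *hierarchy* is an increasing family $(\Theta_i)_{i\in I}$ of nonempty closed convex subsets of $\Omega$, indexed by a totally ordered set. The game on $\Theta_i\times E$ has a unique Nash equilibrium $(\theta_i,e_i)$. The *scaling law* of the hierarchy is

$$V(i)=f(\theta_i,e_i).$$

Let $b(\theta)$ be the environment's best response, and put

$$G(\theta)=\nabla_\theta f(\theta,e)\big|_{e=b(\theta)},\qquad \Phi(\theta)=f(\theta,b(\theta)).$$

Then $V(i)=\Phi(\theta_i)$, and $\theta_i$ is the unique point of $\Theta_i$ with

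$$\langle G(\theta_i),\theta-\theta_i\rangle\ge0\quad\text{for all }\theta\in\Theta_i.\tag{1}$$

A map $G$ is **$\kappa$-conditioned**, with modulus $\mu>0$, if its increments between any two points satisfy

$$\mu\|\Delta\theta\|^2\le\langle\Delta G,\Delta\theta\rangle,\qquad \|\Delta G\|^2\le\kappa^2\mu\,\langle\Delta G,\Delta\theta\rangle.\tag{2}$$

Every $\mu$-strongly monotone, $L$-Lipschitz map is $(L/\mu)$-conditioned. We call a game $\kappa$-conditioned if its field $G$ is.

Every game above is $(L_0/\mu_0)$-conditioned. To see this, write $x=(\theta,b(\theta))$. Optimality of $b$ gives $\langle\Delta\nabla_eg,\Delta b\rangle\le0$, so $\langle\Delta G,\Delta\theta\rangle\ge\mu_0\|\Delta x\|^2$, while $\|\Delta G\|\le L_0\|\Delta x\|$. These inequalities also give $\|\Delta x\|\le(L_0/\mu_0)\|\Delta\theta\|$. Hence $\Phi$ is Lipschitz, and we write $K$ for its constant.

Throughout, $\kappa>1$ and

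$$\sigma=1/\kappa,\qquad \varphi=\arcsin\sigma,\qquad p=\pi/\varphi,\qquad a=2/p\in(0,1).$$

The *constants of the game* are $\mu_0,L_0,\mu,\kappa$, $\sup\|F\|$, the Lipschitz constant of $f$, and the diameters of $\Omega$ and $E$. They do not include the dimension.

### 1.2 Previous results

**Scaling in games.** Handina and Mazumdar [1] gave conditions under which some restriction of the learner's class improves its equilibrium, along with examples of non-monotone scaling. Their algorithm identifies the best of $N$ classes in a number of rounds that grows linearly in $N$, up to a logarithm. They left no-regret learning across classes open. Jagadeesan, Jordan, Steinhardt and Haghtalab [2] found a related non-monotonicity for welfare under competition.

**Regret.** Treating classes as bandit arms leads to regret of order $\sqrt{NT}$, which is vacuous when $N\ge T$. Lipschitz-bandit and performative-feedback methods [3,4] compete with the stronger benchmark of the best model to deploy. Their general rate is $\tilde O(T^{(d+1)/(d+2)})$, where $d$ can be as large as the number of parameters.

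**Nested variational problems.** If $G$ is a gradient, telescoping its potential bounds $\sum\|\theta_{i+1}-\theta_i\|^2$. For nonsymmetric linear problems on nested *subspaces*, Feischl [5] bounded $n$ terms of this sum by $O(n^{1-\delta})$ for some $\delta>0$. This is related to the Gurarii–James estimates for bases [6]. The recent papers [7,8] develop the theory further, and [8] covers nonlinear Petrov–Galerkin methods. I claim no priority for the subspace case.

Convex classes behave differently. On subspaces, Céa's argument gives $\|\theta_i-\theta_j\|\le C\|\theta_i-\theta_k\|$ for $i<j<k$. For convex classes this fails even when $G(\theta)=\theta$. For small $\delta$, the points $(1,0)$, $(1-2\delta^2,\delta)$, $(1-2\delta^2,0)$ solve (1) on their successive convex hulls.

### 1.3 New results

Call $x_0,\dots,x_n$ a *chain* for $G$ if $\langle G(x_j),x_i-x_j\rangle\ge0$ whenever $i<j$. By (1), the equilibria of nested classes form a chain. For $i\le j$ define

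$$Q(i,j)=\langle G(x_i),x_i-x_j\rangle.$$

The chain condition, (2) and Cauchy–Schwarz give

$$\mu\|x_i-x_j\|^2\le Q(i,j)\le\|G(x_i)\|^2/\mu.\tag{3}$$

**Theorem 1 (Pythagorean inequality).** *Every chain of a $\kappa$-conditioned map satisfies*

$$\Big(\sum_{k=1}^nQ(k-1,k)^{p/2}\Big)^{2/p}\le24\kappa\max_{k}Q(0,k).$$

*Consequently,*

$$\Big(\sum_{k=1}^n\|x_k-x_{k-1}\|^p\Big)^{1/p}\le\frac{5\sqrt\kappa\,\|G(x_0)\|}{\mu}.$$

*For every $\kappa>1$, no bound independent of $n$ holds with an exponent smaller than $p$.*

The theorem also applies to the joint gradient field of a game with any number of players, all of whose classes grow.

Write $\operatorname{var}_q(V)=\sup\big(\sum_k|V(i_k)-V(i_{k-1})|^q\big)^{1/q}$, where the supremum is over finite increasing sequences in $I$.

**Theorem 2 (all scaling laws).** *A function $V:I\to\mathbb R$ is the scaling law of some hierarchy in some $\kappa$-conditioned game if and only if $\operatorname{var}_p(V)<\infty$. More precisely:*

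- (a) *Every scaling law satisfies $\operatorname{var}_p(V)\le5\sqrt\kappa\,K\sup\|G\|/\mu$.*
- (b) *Every $V$ with $\operatorname{var}_p(V)\le1$ is realized by a game whose constants are bounded in terms of $\kappa$ alone. The game can be taken finite-dimensional when $I$ is finite.*
- (c) *A single $\kappa$-conditioned game with jointly convex quadratic losses realizes a positive multiple of every $V$ that has finite $q$-variation for some $q<p$.*

Thus, along any hierarchy, growing the class can raise the loss by $\varepsilon$ on at most $O(\varepsilon^{-p})$ disjoint stretches. The sequence $0,\varepsilon,0,\varepsilon,\dots$ shows that this order is attained.

**The online problem.** The learner knows $\Theta_1\subseteq\dots\subseteq\Theta_N$, the horizon $T$, the constants of the game, and a bound $B$. It does not know $f$ or $g$. In round $t$ it plays $\theta^t$ from one of its classes, and the environment plays $e^t$. The learner then observes conditionally unbiased estimates $\hat f^t$ of $f(\theta^t,e^t)$ and $\hat g^t$ of $\nabla_\theta f(\theta^t,e^t)$. Their conditional second moments are at most $B^2$.

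The learner may divide time into announced intervals, called *runs*. Put $\ell=1+\log T$. We assume that the environment has low regret on each run: for every $e\in E$, conditionally on the history before the run,

$$\mathbb E\sum_{t\in\text{run}}\Big(\langle\nabla_eg(\theta^t,e^t),e^t-e\rangle-\frac{\mu_0}2\|e^t-e\|^2\Big)\le B\ell.\tag{4}$$

Best responses satisfy (4) term by term. For suitable $B$, it also holds for projected stochastic gradient descent restarted on each run, which is the protocol of [1]. Define

$$\operatorname{Reg}_T=\mathbb E\sum_{t=1}^Tf(\theta^t,e^t)-T\min_iV(i).$$

**Theorem 3 (minimax regret).** *There is an algorithm with*

$$\operatorname{Reg}_T\le C\ell\min\big\{\sqrt{NT},\,T^{(p+1)/(p+2)}\big\},$$

*where $C$ depends only on $B$ and the constants of the game.*

*Conversely, for all $N,T\ge2$, every algorithm has regret at least $c_\kappa\min\{\sqrt{NT},T^{(p+1)/(p+2)}\}$ in some finite-dimensional $\kappa$-conditioned game with a best-responding environment. In that game, $B$ and all constants are bounded in terms of $\kappa$ alone.*

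For example, $\kappa=2$ gives $p=6$ and a worst-case rate of $T^{7/8}$ over all $N$. Section 6 refines the exponent for smooth fields and determines it for performative prediction.

## 2. A multiplier matrix

Without a potential there is nothing to telescope. We instead add the chain inequalities for all pairs $i<j$, weighted by a fractional derivative of order $a$.

The sign conditions in the next lemma are those of the Willems–Brockett and Zames–Falb multipliers in control theory [9]. Part (iii) is a quantitative form of Kato's principle that a fractional power of an accretive operator is sectorial [10]. We write $\mathrm i=\sqrt{-1}$.

**Lemma 1.** *Let $w_1,\dots,w_n>0$ sum to $1$. There is a real lower triangular $2n\times2n$ matrix $M$ such that:*

- (i) *Its off-diagonal entries are nonpositive, its row and column sums are nonnegative, and the sum of all its entries is at most $4$.*
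- (ii) *$M_{2k,2k-1}=-a\,w_k^{1-a}$.*
- (iii) *For every $z\in\mathbb C^{2n}$,*
$$\operatorname{Im}\big(e^{\mathrm i\varphi}z^*Mz\big)\ge\frac\sigma3\sum_kw_k^{1-a}|z_{2k}-z_{2k-1}|^2.$$

*Proof.* Let $(Dz)_j=z_j-z_{j-1}$, with $z_0=0$. Define

$$W=\operatorname{diag}(w_1,w_1,\dots,w_n,w_n),\qquad R=W^{-1}D,\qquad M=WR^a.$$

The principal power of a matrix $Z$ with no eigenvalue in $(-\infty,0]$ is given by the standard formula

$$Z^a=c_a\int_0^\infty t^{a-1}\big(I-t(Z+t)^{-1}\big)\,dt,\qquad c_a=\frac{\sin\pi a}{\pi}.\tag{5}$$

(i) By (5), $M=c_a\int_0^\infty t^{a-1}M_t\,dt$, where

$$M_t=W-tW(D+tW)^{-1}W=W(D+tW)^{-1}D=D(D+tW)^{-1}W.$$

The matrix $D+tW$ is lower triangular, with positive diagonal and nonpositive off-diagonal entries. Its inverse is therefore lower triangular and entrywise nonnegative. The first expression for $M_t$ now gives triangularity and the off-diagonal signs. The vectors $D\mathbf 1$ and $D^\top\mathbf 1$ are the first and last coordinate vectors, so the other two expressions give nonnegative row and column sums.

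The first expression also gives $\mathbf 1^\top M_t\mathbf 1\le2$. Next put $y=(D+tW)^{-1}D\mathbf 1\ge0$. Then

$$1=\mathbf 1^\top(D+tW)y=y_{2n}+t\,\mathbf 1^\top M_t\mathbf 1,$$

so $\mathbf 1^\top M_t\mathbf 1\le1/t$. Since $c_a\le\min(a,1-a)\le2a(1-a)$,

$$\mathbf 1^\top M\mathbf 1\le c_a\int_0^\infty t^{a-1}\min(2,1/t)\,dt=\frac{2^{1-a}c_a}{a(1-a)}\le4.$$

(ii) As $R$ is triangular, the diagonal $2\times2$ blocks of $R^a$ are the powers of those of $R$. The $k$-th block of $R$ is $w_k^{-1}\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, and its $a$-th power is $w_k^{-a}\left(\begin{smallmatrix}1&0\\-a&1\end{smallmatrix}\right)$.

(iii) Since $\varphi=\pi a/2$, we have $e^{\mathrm i\varphi}M=W(\mathrm iR)^a$. For $t>0$ let $y=(\mathrm iR+t)^{-1}z$, so that $Wz=\mathrm iDy+tWy$. Then

$$-\operatorname{Im}(z^*Wy)=\operatorname{Re}\big((Dy)^*y\big)=\tfrac12\|Dy\|^2+\tfrac12|y_{2n}|^2.$$

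Applying (5) to $Z=\mathrm iR$ gives

$$\operatorname{Im}(e^{\mathrm i\varphi}z^*Mz)\ge\frac{c_a}2\int_0^\infty t^a\|Dy\|^2\,dt.\tag{6}$$

Positions $2k-1$ and $2k$ have the same weight, so

$$z_{2k}-z_{2k-1}=(t+\mathrm i/w_k)(Dy)_{2k}-(\mathrm i/w_k)(Dy)_{2k-1}.$$

By Cauchy–Schwarz,

$$\|Dy\|^2\ge\sum_k\frac{|z_{2k}-z_{2k-1}|^2}{t^2+2/w_k^2}.$$

Insert this in (6), and use $\int_0^\infty t^a(t^2+s^2)^{-1}dt=\pi s^{a-1}/(2\cos\varphi)$ and $c_a=\sin(2\varphi)/\pi$. The coefficient of $|z_{2k}-z_{2k-1}|^2$ becomes $\frac\sigma2(w_k/\sqrt2)^{1-a}\ge\frac\sigma3w_k^{1-a}$. ∎

## 3. Proof of the inequalities in Theorem 1

Put $Q^*=\max_kQ(0,k)$. Split $Q(k-1,k)=d_k+s_k$, where

$$d_k=\langle G(x_k)-G(x_{k-1}),x_k-x_{k-1}\rangle,\qquad s_k=\langle G(x_k),x_{k-1}-x_k\rangle\ge0.$$

Fix weights $w$ and take $M$ from Lemma 1. Repeat the points by setting $\xi_j=x_{\lfloor j/2\rfloor}$ for $0\le j\le2n$. This is still a chain, with $\xi_{2k-1}=x_{k-1}$ and $\xi_{2k}=x_k$. We bound

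$$\Lambda=\sum_{i,j=1}^{2n}M_{ji}\,\langle G(\xi_j)-G(x_0),\,\xi_i-x_0\rangle$$

from both sides.

**Upper bound, from the chain condition.** Let $\mathsf r_j$ and $\mathsf c_i$ be the row and column sums of $M$. Then

$$\Lambda=\sum_j\mathsf r_j\langle G(\xi_j),\xi_j-x_0\rangle+\sum_{i<j}M_{ji}\langle G(\xi_j),\xi_i-\xi_j\rangle+\sum_i\mathsf c_i\langle G(x_0),x_0-\xi_i\rangle.$$

Every term of the first two sums is nonpositive. Among them keep only the pairs $(i,j)=(2k-1,2k)$. Parts (i) and (ii) of Lemma 1 give

$$\Lambda\le4Q^*-a\sum_kw_k^{1-a}s_k.\tag{7}$$

**Lower bound, from conditioning.** Define

$$X_j=\sqrt\mu\,(\xi_j-x_0),\qquad Y_j=\frac\sigma{\sqrt\mu}\big(G(\xi_j)-G(x_0)\big),\qquad U_j=\frac{Y_j-\sigma X_j}{\cos\varphi}.$$

Let $\Delta$ denote the increment between any two indices in $\{0,\dots,2n\}$. By (2), both $\|\Delta X\|^2$ and $\|\Delta Y\|^2$ are at most $\langle\Delta X,\Delta Y\rangle/\sigma$. Their sum is at least $2\langle\Delta X,\Delta Y\rangle$. Also,

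$$\|\Delta U\|^2+\|\Delta X\|^2=\frac{\|\Delta X\|^2+\|\Delta Y\|^2-2\sigma\langle\Delta X,\Delta Y\rangle}{1-\sigma^2}.$$

Therefore

$$\langle\Delta X,\Delta Y\rangle\le\|\Delta U\|^2+\|\Delta X\|^2\le\frac2\sigma\langle\Delta X,\Delta Y\rangle.\tag{8}$$

Let $S$ and $A$ be the symmetric and skew-symmetric parts of $M$. Write $M(Y,X)=\sum M_{ji}\langle Y_j,X_i\rangle$, and likewise for $S$ and $A$. For any two sequences vanishing at index $0$,

$$S(Y,X)=\sum_{0\le i<j\le2n}\lambda_{ij}\langle Y_j-Y_i,X_j-X_i\rangle,$$

where $\lambda_{ij}=-S_{ij}$ for $i\ge1$ and $\lambda_{0j}=(\mathsf r_j+\mathsf c_j)/2$. All these weights are nonnegative. Summing the right inequality in (8) gives

$$\sigma\big(S(U,U)+S(X,X)\big)\le2S(Y,X).\tag{9}$$

Choose an orthonormal basis of the span of the $X_j$ and $Y_j$. Apply Lemma 1(iii) to each coordinate of $U+\mathrm iX$, and add. Using the left inequality in (8), we obtain

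$$\sigma\big(S(U,U)+S(X,X)\big)+2\cos\varphi\,A(U,X)\ge\frac\sigma3\sum_kw_k^{1-a}\,\sigma d_k.$$

Since $A(X,X)=0$, we have $\cos\varphi\,A(U,X)=A(Y,X)$. By (9), the left side is at most $2M(Y,X)=2\sigma\Lambda$. Thus

$$\Lambda\ge\frac\sigma6\sum_kw_k^{1-a}d_k.\tag{10}$$

**Conclusion.** Combine (7) and (10), and use $a=2\varphi/\pi\ge\sigma/6$:

$$\sum_kw_k^{1-a}Q(k-1,k)\le24\kappa Q^*.$$

By continuity this holds for every probability vector $w$. Unless all the $Q(k-1,k)$ vanish, choose $w_k$ proportional to $Q(k-1,k)^{1/a}$. The left side becomes $\big(\sum_kQ(k-1,k)^{1/a}\big)^a$, which proves the first inequality. The second follows from (3). ∎

## 4. Extremal games and the proof of Theorem 2

### The games

Regard $\mathcal H=L^2((0,\infty);\mathbb C)\oplus\mathbb C^2$ as a real Hilbert space, using the real part of the Hermitian product. Let $\Omega=E$ be its ball of radius $3$, and set $\omega=e^{\mathrm i\varphi}\cos\varphi$. For a Lipschitz function $h$ on $E$, consider

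$$f(\theta,e)=\tfrac12\|\theta-e\|^2+h(e),\qquad g(\theta,e)=\tfrac12\|e-\omega\theta\|^2.\tag{11}$$

The joint field $F=(\theta-e,\,e-\omega\theta)$ is $2$-Lipschitz and $\frac{1-\cos\varphi}2$-strongly monotone. The best response is $b(\theta)=\omega\theta$, so

$$G(\theta)=(1-\omega)\theta,\qquad1-\omega=-\mathrm i\sigma e^{\mathrm i\varphi}.$$

The number $1-\omega$ has real part $\sigma^2$ and modulus $\sigma$. Hence the game is $\kappa$-conditioned, with $\mu=\sigma^2$.

The equilibria do not depend on $h$. For any Lipschitz $\Psi:\mathcal H\to\mathbb R$, the choice

$$h(e)=\Psi(e/\omega)-\tfrac12\|e/\omega-e\|^2\tag{12}$$

gives $\Phi=\Psi$ on $\Omega$. The whole construction can be restricted to any closed complex subspace of $\mathcal H$.

### The path

The next lemma uses the spectral representation of analytic fractional Brownian motion.

**Lemma 2.** *For each $\beta\in[a,1)$ there are vectors $y_t\in L^2$, $0\le t\le2$, with $y_2=0$ and*

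$$\|y_t-y_u\|^2=2\cos(\pi\beta/2)\,|t-u|^\beta,$$

*such that for $0\le u\le t\le1$,*

$$\langle G(y_t),y_u-y_t\rangle\ge\sigma(1-\beta)\sin\!\big(\tfrac\pi2(\beta-a)\big)\,(t-u)^\beta\ge0.$$

*Proof.* Let $c=\beta/\Gamma(1-\beta)$. We use the standard identity

$$\psi(s):=c\int_0^\infty(1-e^{\mathrm is\xi})\,\xi^{-1-\beta}d\xi=|s|^\beta e^{-\mathrm i(\pi\beta/2)\operatorname{sgn}s}.$$

Set $y_t(\xi)=\sqrt c\,(e^{\mathrm it\xi}-e^{2\mathrm i\xi})\,\xi^{-(1+\beta)/2}$. Expanding the product gives

$$\int y_t\overline{y_u}=\psi(t-2)+\psi(2-u)-\psi(t-u),$$

which yields the distance formula. For $u\le t\le1$ it also gives

$$\int y_t\,\overline{(y_u-y_t)}=-e^{-\mathrm i\pi\beta/2}\big[(t-u)^\beta-(2-u)^\beta+(2-t)^\beta\big].$$

The bracket is at least $(1-\beta)(t-u)^\beta$, because $(2-u)^\beta-(2-t)^\beta\le\beta(t-u)\le\beta(t-u)^\beta$. Multiply by $-\mathrm i\sigma e^{\mathrm i\varphi}$ and take real parts. ∎

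Take $\beta=a$. Then $y_0,y_{1/n},\dots,y_1$ is a chain with $n$ steps of length $\sqrt{2\cos\varphi}\,n^{-1/p}$. This proves the sharpness assertion of Theorem 1.

### Proof of Theorem 2

(a) Apply Theorem 1 to the equilibria, and use that $\Phi$ is $K$-Lipschitz.

(b) Let $t(i)\in[0,1]$ be the $p$-th power of the $p$-variation of $V$ on $\{j:j\le i\}$. For $i<j$,

$$|V(j)-V(i)|^p\le t(j)-t(i).$$

Take $\beta=a$, and let $\Theta_j$ be the closed convex hull of $\{y_{t(i)}:i\le j\}$. By Lemma 2, $y_{t(j)}$ solves (1) on $\Theta_j$.

The map $y_{t(i)}\mapsto V(i)$ is well defined and $(2\cos\varphi)^{-1/2}$-Lipschitz. Extend it to $\Psi:\mathcal H\to\mathbb R$ with the same constant, by McShane's extension, and use (12). The resulting scaling law is $V$. If $I$ is finite, restrict to the complex span of the $y_{t(i)}$. Multiplying $\Psi$ by a constant handles every finite value of $\operatorname{var}_p(V)$.

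(c) Use (11) with the affine function $h(e)=\operatorname{Re}(e^{(1)}/\omega)-\sigma^2/2$, where $e^{(1)}$ is the first $\mathbb C^2$ coordinate of $e$. Both losses are jointly convex quadratics, and

$$\Phi(\theta)=\tfrac{\sigma^2}2(\|\theta\|^2-1)+\operatorname{Re}\theta^{(1)}.$$

We may assume that $2<q<p$ and $\operatorname{var}_q(V)\le1$. Define $t(i)$ as above with $q$ in place of $p$, and take $\beta=2/q>a$. For small $\eta>0$ put

$$v_i=\eta^2\Big(V(i)-\tfrac{\sigma^2}2\|y_{t(i)}\|^2\Big),\qquad u_i=\Big(v_i,\sqrt{1-v_i^2}\Big),\qquad\theta_i=(\eta y_{t(i)},u_i).$$

The function $V$ is bounded, so $|v_i|\le1/2$ for small $\eta$. The function $t\mapsto\|y_t\|^2$ is Lipschitz on $[0,1]$. Hence $\|u_i-u_j\|\le C\eta^2|t(i)-t(j)|^{1/q}$.

The $u_i$ are real unit vectors. For $i<j$, Lemma 2 therefore gives

$$\begin{aligned}\langle G(\theta_j),\theta_i-\theta_j\rangle&=\eta^2\langle G(y_{t(j)}),y_{t(i)}-y_{t(j)}\rangle-\tfrac{\sigma^2}2\|u_i-u_j\|^2\\&\ge(c'\eta^2-C'\eta^4)\,(t(j)-t(i))^\beta,\end{aligned}$$

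with $c'>0$. This is nonnegative for small $\eta$. Thus $\theta_j$ is the equilibrium on the closed convex hull of $\{\theta_i:i\le j\}$. Finally, $\Phi(\theta_j)=\eta^2V(j)$. ∎

## 5. Optimal model selection

Theorem 1 shows that a hierarchy has only $O(\varepsilon^{-p})$ distinct equilibria at resolution $\varepsilon$. The learner must find them without trying every class. The next lemma lets it certify, after training one class, that many larger classes have nearly the same equilibrium.

### 5.1 A certificate for skipping classes

For $i\le j$ define

$$r_z(i,j)=\big(\operatorname{dist}(z,\Theta_i)^2-\operatorname{dist}(z,\Theta_j)^2\big)^{1/2},\qquad z_i=\theta_i-G(\theta_i)/\mu.$$

Given $z$, computing $r_z$ requires no interaction with the environment. Below, $Q$ refers to the chain of equilibria.

**Lemma 3.** *The function $z\mapsto r_z(i,j)$ is $1$-Lipschitz, and*

$$\|\theta_i-\theta_j\|^2\le r_{z_i}(i,j)^2\le(2+\kappa^2)\,Q(i,j)/\mu.$$

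*Proof.* Let $P_i$ be the projection onto $\Theta_i$. The gradient of $r_z^2$ in $z$ is $2(P_jz-P_iz)$. Since $P_iz\in\Theta_j$, the projection inequality gives $\|P_jz-P_iz\|\le r_z$. So $\sqrt{r_z^2+\delta}$ is $1$-Lipschitz for every $\delta>0$, and the first claim follows as $\delta\to0$.

By (1), $P_iz_i=\theta_i$. Expanding squares gives

$$r_{z_i}(i,j)^2=\max_{y\in\Theta_j}\Big\{\frac2\mu\langle G(\theta_i),\theta_i-y\rangle-\|\theta_i-y\|^2\Big\}.$$

Taking $y=\theta_j$ and using (3) proves the lower bound.

For the upper bound, put $\Delta G=G(\theta_i)-G(\theta_j)$. For $y\in\Theta_j$, condition (1) at $\theta_j$ and then monotonicity give

$$\langle G(\theta_i),\theta_i-y\rangle\le Q(i,j)+\langle\Delta G,\theta_j-y\rangle\le Q(i,j)+\langle\Delta G,\theta_i-y\rangle.$$

The maximum is therefore at most $2Q(i,j)/\mu+\|\Delta G\|^2/\mu^2$. By (2) and the chain condition, $\|\Delta G\|^2\le\kappa^2\mu Q(i,j)$. ∎

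### 5.2 Probing one class

From now on, $C$ denotes constants depending only on $B$ and the constants of the game.

In a run of length $m\le T$ on class $i$, the learner starts anywhere in $\Theta_i$ and updates

$$\theta^{s+1}=P_i\Big(\theta^s-\frac{2\hat g^s}{\mu_0(s+1)}\Big),\qquad s=1,\dots,m.$$

Since projection is nonexpansive,

$$\langle\hat g^s,\theta^s-\theta_i\rangle\le\frac{\mu_0(s+1)}4\big(\|\theta^s-\theta_i\|^2-\|\theta^{s+1}-\theta_i\|^2\big)+\frac{\|\hat g^s\|^2}{\mu_0(s+1)}.$$

Summing gives the learner's analogue of (4), with right side $B^2\ell/\mu_0$. The same calculation verifies (4) for an environment that uses this update.

Write $x^s=(\theta^s,e^s)$ and $x^\star=(\theta_i,e_i)$. Add the two players' inequalities and use $\langle F(x^s),x^s-x^\star\rangle\ge\mu_0\|x^s-x^\star\|^2$. Conditionally on the history before the run,

$$\mathbb E\sum_s\|x^s-x^\star\|^2\le C\ell,\qquad\text{and hence}\qquad\mathbb E\sum_s|f(x^s)-V(i)|\le C\sqrt{m\ell}.\tag{13}$$

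The average of $(\theta^s-\hat g^s/\mu,\ \hat f^s)$ over the run estimates $(z_i,V(i))$. Its mean squared error is at most $C\ell/m$, by (13), Lipschitz continuity, and orthogonality of the martingale noise terms. For $\varepsilon\le1$ take $m=\lceil C\ell/\varepsilon^2\rceil$ with $C$ large. By Markov's inequality, the error is then at most $\varepsilon/3$ with conditional probability at least $3/4$.

An **$\varepsilon$-probe** consists of $\lceil16\ell\rceil$ such runs. It returns one of their estimates that lies within $2\varepsilon/3$ of more than half of them, or an arbitrary one if none does. This is the usual median trick. By Azuma–Hoeffding, more than half of the runs have error at most $\varepsilon/3$ with probability at least $1-T^{-2}$. In that case the output satisfies

$$\|\hat z-z_i\|\le\varepsilon,\qquad|\hat V-V(i)|\le\varepsilon.\tag{14}$$

A probe takes at most $C\ell^2/\varepsilon^2$ rounds.

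### 5.3 The algorithm

The outer loop is standard phased elimination [11]. Initially all classes are active. In phase $\nu=0,1,\dots$, set $\varepsilon=\varepsilon_\nu=2^{-\nu}$, erase all scores, and proceed as follows.

1. Let $i$ be the smallest active class without a score. Run an $\varepsilon$-probe on it, obtaining $(\hat z,\hat V)$.
2. Give the score $\hat V$ to every unscored active $j\ge i$ with $r_{\hat z}(i,j)\le2\varepsilon$. Repeat steps 1 and 2 until every active class has a score.
3. Deactivate each class whose score exceeds the smallest score by more than $2(3K+1)\varepsilon$.

Stop after $T$ rounds.

### 5.4 Proof of the upper bound in Theorem 3

With probability at least $1-1/T$, every completed probe satisfies (14). We first work on this event.

*Scores are accurate.* Suppose $j$ receives its score from $i$. Lemma 3 gives $\|\theta_i-\theta_j\|\le r_{z_i}(i,j)\le3\varepsilon$, so the score is within $(3K+1)\varepsilon$ of $V(j)$. A best class is therefore never removed. Moreover, every class active in phase $\nu$ satisfies $V(j)-\min V\le C\varepsilon_\nu$.

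*There are few probes.* Let $i<i'$ be consecutive probed classes in one phase. Then $r_{\hat z}(i,i')>2\varepsilon$, so $r_{z_i}(i,i')>\varepsilon$. By Lemma 3,

$$Q(i,i')>\mu\varepsilon^2/(2+\kappa^2).$$

The probed equilibria form a chain. By Theorem 1 and (3), there are at most $C\varepsilon^{-p}$ of them. There are also at most $N$. The length of phase $\nu$ thus satisfies

$$T_\nu\le C\ell^2\varepsilon_\nu^{-2}\min\{N,\varepsilon_\nu^{-p}\}.$$

For every $\delta>0$, split the phases according to whether $\varepsilon_\nu\le\delta$. Summing a geometric series gives

$$\sum_\nu\varepsilon_\nu T_\nu\le\delta T+C\ell^2\delta^{-1}\min\{N,\delta^{-p}\}.\tag{15}$$

*Taking expectations.* By (13), a complete run of length $m$ on class $i$ in phase $\nu$ has conditional expected regret at most

$$m\big(V(i)-\min V+C\varepsilon_\nu\big).$$

A final truncated run obeys the same bound with an extra $C\sqrt{T\ell}$. The sum of the displayed quantities over all runs is always at most $CT$. On the good event it is at most $C\sum_\nu\varepsilon_\nu T_\nu$. Hence $\operatorname{Reg}_T$ is at most $C\sqrt{T\ell}$ plus $C$ times the right side of (15).

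Let $\delta_*=\min\{\sqrt{N/T},\,T^{-1/(p+2)}\}$, so that $\min\{N,\delta_*^{-p}\}\le T\delta_*^2$. Taking $\delta=\ell\delta_*$ gives $\operatorname{Reg}_T\le C\ell T\delta_*$, as claimed. ∎

### 5.5 Proof of the lower bound in Theorem 3

We place the standard bandit lower bound [12] on the path of Lemma 2, with $\beta=a$. Set

$$n=\min\{N,\lceil T^{p/(p+2)}\rceil\}\ge2,\qquad c=\tfrac14\sqrt{2\cos\varphi},\qquad\varepsilon=c\sqrt{n/T}.$$

Work in the complex span of $y_{1/n},\dots,y_1$. Let $\Theta_k=\operatorname{conv}\{y_{1/n},\dots,y_{k/n}\}$ for $k\le n$, and repeat $\Theta_n$ if $n<N$. The equilibrium of $\Theta_k$ is $y_{k/n}$.

Since $n\le2T^{p/(p+2)}$, we have $2\varepsilon\le\sqrt{2\cos\varphi}\,n^{-1/p}$. The open $\varepsilon$-balls around the $n$ equilibria are therefore disjoint.

Instance $k$ is the game (11)–(12) with

$$\Psi_k(\theta)=-\big(\varepsilon-\|\theta-y_{k/n}\|\big)_+.$$

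Instance $0$ has $\Psi_0=0$. The environment best responds, gradients are exact, and loss values carry independent standard Gaussian noise. The environment's response and the gradient are the same functions of $\theta$ in all instances.

Let $N_k$ count the rounds played in ball $k$. Some $k$ has $\mathbb E_0N_k\le T/n$. By the chain rule, the Kullback–Leibler divergence between the histories under instances $0$ and $k$ is at most $\varepsilon^2T/(2n)=c^2/2$. Pinsker's inequality gives

$$\mathbb E_kN_k\le T/n+cT/2\le3T/4.$$

In instance $k$ we have $\min V=-\varepsilon$. No round has negative regret, and each round outside ball $k$ has regret $\varepsilon$. Thus $\operatorname{Reg}_T\ge\varepsilon T/4=(c/4)\sqrt{nT}$, which is the claimed bound. ∎

## 6. Smooth fields and performative prediction

For smooth fields, the exponent is controlled by the rotational part of the Jacobian.

**Theorem 4.** *Let $\Omega$ have nonempty interior, and let $G$ be $\kappa$-conditioned with a uniformly continuous derivative $J$. Let $H$ and $A$ be the symmetric and skew-symmetric parts of $J$. Suppose that $\|H^{-1/2}AH^{-1/2}\|\le\tan\alpha$ everywhere, where $0\le\alpha<\pi/2$. Then for every*

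$$q>\frac\pi{\pi/2-\alpha},$$

*the sum $\sum_kQ(k-1,k)^{q/2}$ is bounded uniformly over all chains. The bound depends only on $q,\alpha,\mu,\kappa,\sup\|G\|$ and the modulus of continuity of $J$.*

*Proof.* Fix $\eta\in(0,1)$. Choose $r>0$ such that $\|J(x)-J(x')\|\le\eta\mu$ whenever $\|x-x'\|\le r$.

Cut the chain into consecutive blocks. Start a new block at the first point that is more than $r$ from the first point of the current block. The first points of the blocks form a chain with steps longer than $r$, so Theorem 1 bounds the number of blocks.

Consider a block with first point $\bar x$, and put $H=H(\bar x)\succeq\mu I$. Replace the inner product by $\langle Hu,v\rangle$ and the map by $H^{-1}G$. This changes neither the chain inequalities nor $Q$.

In the new inner product, $H^{-1}J(\bar x)$ is the identity plus a skew operator of norm at most $\tan\alpha$. On the convex set $\{x\in\Omega:\|x-\bar x\|\le r\}$, the derivative differs from this by at most $\eta$. The map is therefore $(1-\eta)$-strongly monotone and $(\sec\alpha+\eta)$-Lipschitz on that set.

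Theorem 1 applies within the block, with $\kappa'=(\sec\alpha+\eta)/(1-\eta)$. For small $\eta$ its exponent is at most $q$. By (3), every $Q(i,j)$ is at most $\sup\|G\|^2/\mu$. So each block, and each step between blocks, contributes a bounded amount. ∎

The upper bounds in Theorems 2 and 3 use Theorem 1 only through this sum. Under these hypotheses they hold with $q$ in place of $p$, with constants that also depend on the quantities listed in Theorem 4.

Now consider performative prediction [13], where

$$G(\theta)=\mathbb E_{z\sim\mathcal D(\theta)}\nabla_\theta\,\mathrm{loss}(\theta;z).$$

The solutions of (1) are the performatively stable points. Let $\gamma$ be the strong convexity of the loss, and let

$$\rho=\frac{\text{sensitivity}\times\text{smoothness}}{\gamma}<1$$

be the contraction factor of repeated retraining in [13].

Assume that the expected gradient has a uniformly continuous derivative in the pair (evaluated model, deployed model). Then $J$ is a symmetric operator $\succeq\gamma I$ plus an operator of norm at most $\rho\gamma$. For complex unit vectors $z$, the number $z^*Jz$ lies within $\rho\gamma$ of $[\gamma,\infty)$. Its argument is thus at most $\arcsin\rho$ in absolute value, which is the hypothesis of Theorem 4 with $\alpha=\arcsin\rho$.

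Along any hierarchy, the stable points therefore have bounded $q$-variation for every

$$q>\frac{\pi}{\arccos\rho}.$$

This threshold is sharp. The game (11) is mean estimation with $\mathcal D(\theta)$ concentrated at $\omega\theta$. It has $\rho=\cos\varphi$, and the path in Lemma 2 with $\beta=a$ has infinite $q$-variation for every $q<\pi/\varphi$.

## 7. Scope

The results concern convex classes, such as nested linear feature models, norm balls and convex sets of functions. They do not cover nonconvex classes or games with multiple equilibria. The regret benchmark is the best equilibrium in the hierarchy, as in [1], and the regret lower bound uses noisy loss values. For games, sharpness refers to the condition number $\kappa$ of the learner's field, which can be smaller than $L_0/\mu_0$.
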